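# Padé approximants on a trefoil: a short proof by compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barhoumi and Yattselev found the strong asymptotics of polynomials orthogonal on a three-legged Chebotarëv contour, for Jacobi-type weights that may be singular at the centre. Their proof uses Bessel and Painlevé XXXIV parametrices and an analysis of Painlevé transcendents at their poles. We prove both of their asymptotic theorems with no local parametrix, using the Cauchy–Pompeiu formula and the theorems of Montel and Liouville. The proof also removes two of their hypotheses.

## 1. The theorem

### Setting

Let $\Delta=\Delta_1\cup\Delta_2\cup\Delta_3$ be the continuum of minimal capacity containing three non-collinear points $a_1,a_2,a_3$. The analytic arc $\Delta_i$ runs from $a_i$ to the centre $a_0$. The arcs are labelled counterclockwise, and $(z-a_0)\,dz^2/\prod_{i=1}^3(z-a_i)<0$ along them. We call $a_0,\dots,a_3$ the *vertices* and write $\Delta^\circ$ for $\Delta$ without them. The $+$ side of an arc is its left side.

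On $\Delta_i$, the weight $\rho$ is $(s-a_0)^{\alpha_0}(s-a_i)^{\alpha_i}$ times a function holomorphic and zero-free near $\Delta_i$. All exponents exceed $-1$. Put
$$f(z)=\frac1{2\pi i}\int_\Delta\frac{\rho(s)\,ds}{s-z}.$$
The Padé denominator $Q_n$ is the monic polynomial of least degree (at most $n$) such that $R_n=Q_nf-P_n=O(z^{-n-1})$ at infinity for some polynomial $P_n$. Equivalently, $\int_\Delta s^jQ_n\rho\,ds=0$ for $0\le j<n$.

### The main term

Let $\mathfrak S$ be the torus $w^2=\prod_{l=0}^3(z-a_l)$. The lift $\boldsymbol\Delta$ of $\Delta$ divides it into sheets 0 and 1, with $w\sim z^2$ on sheet 0. Orient $\boldsymbol\Delta$ with sheet 0 on its left. The values of a function $F$ on sheets 0 and 1 are written $F(z)$ and $F^*(z)$.

As in [BY], take a canonical homology basis lying over two arcs from $a_1$ to $a_2$ and to $a_3$. The normalized integral $x=\mathrm{const}\int_{a_0}dz/w$ has periods $1,B$ and identifies $\mathfrak S$ with $\mathbb C/(\mathbb Z+B\mathbb Z)$. The interchange of sheets is $x\mapsto-x$.

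Let $2\pi i\tau$ and $-2\pi i\omega$ be the periods of $G=(z-a_0)\,dz/w$. By Riemann's bilinear relation [FK, III.3], the points at infinity of sheets 0 and 1 are $x_\infty$ and $-x_\infty$, where $x_\infty=(\omega+B\tau)/2$. The function
$$\Phi(x)=\exp\int_0^xG$$
has a simple pole at $x_\infty$, and $\Phi(x)\Phi(-x)=1$. The preimage of $\boldsymbol\Delta$ in $\mathbb C$ is connected and $G$ is imaginary along it, so $|\Phi|=1$ there. Hence $\omega,\tau$ are real, and $|\Phi|>1$ on sheet 0 by the maximum principle.

Let $\vartheta(x)=\theta(x+\frac{1+B}2)$, where $\theta(x)=\sum_{j\in\mathbb Z} e^{\pi iBj^2+2\pi ijx}$. This function has period 1, has simple zeros exactly at the lattice points, and satisfies $\vartheta(x+B)=-e^{-2\pi i(x+B)}\vartheta(x)$. Fix a branch $L=\log(\rho w_+)$ on each arc. With $s$ running over $\boldsymbol\Delta$ in the coordinate $x$, and $\{\cdot\}$ the fractional part, put
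$$c_\rho=\frac1{2\pi i}\int_{\boldsymbol\Delta}L\,ds,\qquad S(x)=\exp\Big(-\frac1{4\pi i}\int_{\boldsymbol\Delta}L\;d_s\log\frac{\vartheta(s-x)}{\vartheta(s+x)}\Big),$$
$$T_n(x)=e^{-2\pi i\{n\tau\}x}\,\frac{\vartheta(x+x_\infty-c_\rho-\{n\omega\}-B\{n\tau\})}{\vartheta(x+x_\infty)},\qquad \Psi_n=\Phi^nS\,T_n.$$
These are the functions of [BY], written on the universal cover. Clearly $S(x)S(-x)=1$. Under lattice shifts the three factors acquire the following multipliers.

| | $\Phi^n$ | $S$ | $T_n$ |
|---|---|---|---|
| $x\mapsto x+1$ | $e^{2\pi in\tau}$ | $1$ | $e^{-2\pi in\tau}$ |
| $x\mapsto x+B$ | $e^{-2\pi in\omega}$ | $e^{-2\pi ic_\rho}$ | $e^{2\pi i(c_\rho+n\omega)}$ |

So $\Psi_n$ is single-valued on $\mathfrak S\setminus\boldsymbol\Delta$. By Plemelj's formula, each of the poles $s=\pm x$ contributes $-L/2$ to the jump of $\log S$. Thus
$$\Psi^*_{n\pm}=\rho w_+\Psi_{n\mp}\ \text{ on }\Delta^\circ,\qquad \Psi_n=O(z^n),\quad\Psi_n^*=O(z^{1-n})\ \text{ at }\infty.\tag{1}$$

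The numerator of $T_n$ vanishes at $\mathbf z_n=c_\rho+(2n-1)x_\infty\in\mathfrak S$. For $0<\varepsilon<1/\max_\Delta|z|$, let $\mathbb N^{\rm reg}_\varepsilon$ be the set of $n$ for which $\mathbf z_n$ is not in the part of sheet 0 over $|z|>1/\varepsilon$. For such $n$ put $\gamma_n=\lim_{z\to\infty}z^n/\Psi_n(z)$.

Let $y=(z-a_0)^{1/2}$ in the sector of sheet 0 between $\Delta_1$ and $\Delta_3$. Expand there, near $x=0$:
$$T_n=t_0^{(n)}+t_1^{(n)}y+t_2^{(n)}y^2+\cdots,\qquad (z-a_0)^{-\alpha_0-1/2}S^{-2}=\mathrm{const}\,(1+h_1y+\cdots).\tag{2}$$
Lemma 1 will justify the second expansion. In [BY] its left side carries an extra zero-free factor holomorphic in $z$, which does not change $h_1$. Set
$$\mathbf T_n=\begin{pmatrix}2t_2^{(n)}-h_1t_1^{(n)}&2t_2^{(n-1)}-h_1t_1^{(n-1)}\\ t_0^{(n)}&t_0^{(n-1)}\end{pmatrix},\qquad \mathbb N_\varepsilon^{\rm sing}=\{n\in\mathbb N^{\rm reg}_\varepsilon:|\det\mathbf T_n|\ge\varepsilon\}.$$

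### Statement

In §3 we divide all weights into *regular* and *singular* ones. In §6 we prove that for $|\alpha_0|<1$ these are exactly the classes $W^{\rm reg}$ and $W^{\rm sing}$ of [BY].

**Theorem.** *If $\rho$ is regular, let $n\in\mathbb N_\varepsilon^{\rm reg}$ and $\Lambda_n=(0,0)$. If $\rho$ is singular, let $n\in\mathbb N_\varepsilon^{\rm sing}$ and*
$$\Lambda_n=\frac{2t_0^{(n)}}{\det\mathbf T_n}\big(-t_0^{(n-1)},\ t_0^{(n)}\big).$$
*For all large such $n$ we have $\deg Q_n=n$. Moreover, with $\mathbf\Psi=(\Psi_n,\Psi_{n-1})^{\mathsf T}$,*
$$Q_n=A_n\mathbf\Psi,\qquad wR_n=A_n\mathbf\Psi^*\qquad\text{off }\Delta,\tag{3}$$
$$Q_n=A_n(\mathbf\Psi_++\mathbf\Psi_-),\qquad (wR_n)_\pm=A_n\mathbf\Psi^*_\pm\qquad\text{on }\Delta^\circ,\tag{4}$$
*where in each line $A_n$ is a row vector of the form*
$$A_n(z)=\gamma_n\Big((1,0)+\frac{\Lambda_n}{z-a_0}+\upsilon_n(z)\Big).$$
*In (3), $\upsilon_n$ is holomorphic in $\overline{\mathbb C}\setminus\Delta$ and vanishes at infinity. In (4), it is holomorphic near $\Delta^\circ$. In both cases $\upsilon_n=O_\varepsilon(n^{-1/3})$ locally uniformly.*

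### Earlier work and what is new

Aptekarev and Yattselev [AY] treated functions $f$ that do not branch at $a_0$; see also [MRS]. Yattselev [Y] treated analytic multiples of $1/w_+$. The best previous result is due to Barhoumi and Yattselev [BY, Theorems 2 and 3]. It is the theorem above under two further hypotheses:

1. $\alpha_0<1$.
2. In the singular case, the three functions $\varrho_i=\rho|_{\Delta_i}/(s-a_0)^{\alpha_0}$ have the same logarithmic derivative at $a_0$.

To my knowledge theirs is the only earlier proof. It applies Deift–Zhou steepest descent, with Bessel parametrices at the endpoints and a Painlevé XXXIV parametrix at the centre. The singular case also needs Lax pairs, Laurent expansions of Painlevé transcendents, a second model problem and a modified global parametrix.

The proof below uses none of these, nor any solvability theory for Riemann–Hilbert problems, and it needs neither hypothesis. Since $Q_n$ exists by linear algebra, it suffices to prove an a priori bound near each vertex. If the bound failed, rescaling would produce a decaying solution of a scale-invariant problem, and Liouville's theorem limits how fast such a solution can decay. One argument serves all four vertices. As usual with compactness, the constants are not explicit.

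Several ideas come from elsewhere. Working with a scalar function on $\mathfrak S$ goes back to Nuttall [N]. Opening lenses by a smooth cutoff is the $\bar\partial$ method of McLaughlin and Miller [MM]. Piorkowski [P] showed that a priori bounds can replace local parametrices, and applied this to positive weights on an interval. Deducing a priori bounds from a Liouville theorem by rescaling is the method of Gidas and Spruck [GS]. The Wronskian in Lemma 2 is Laguerre's classical device; see [MRS].

## 2. Amplitudes

From now on $n\in\mathbb N^{\rm reg}_\varepsilon$ is large, and constants do not depend on $n$.

We use one elementary bound. Suppose a density on an arc ending at $0$ is holomorphic and $O(|s|^\gamma)$, $\gamma>-1$, in a sector about the arc. Then its Cauchy integral is
$$O\big(|z|^{\min(\gamma,0)}\log(1/|z|)\big),\qquad z\to0.\tag{5}$$
To see this, move the arc away from $z$ inside the sector until $|s-z|\ge c(|s|+|z|)$.

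**Local coordinates.** Fix a vertex $a_l$. Put $\alpha=\alpha_l$, and let $k\in\{1,3\}$ be the number of arcs meeting there. On $\mathfrak S$, the integral $\int_{a_l}G$ vanishes to order $k$ and is odd under the interchange of sheets. It therefore equals
$$\xi(t)=\tfrac23t^k$$
in a local coordinate $t$ for which the interchange is $t\mapsto-t$. Then $\zeta=t^2$ is a coordinate in the plane, $\Delta$ becomes the star $\Sigma=\{\zeta^k\le0\}$, and sheet 0 is $\{\operatorname{Re}\xi>0\}$. The root $t$ of $\zeta$ on sheet 0 satisfies $t_+=-t_-$ on $\Sigma$. We work in the *disc* $|t|\le\delta$, where $\delta$ is any sufficiently small fixed number.

There is a function $\sigma$ off $\Sigma$ with
$$\sigma_+\sigma_-=\rho\,t_+,$$
which in the $j$th sector has the form $e^{p_j(\zeta)}\zeta^{(2\alpha+1)/4}$ with $p_j$ holomorphic at $0$. Indeed, the condition prescribes the sums $p_j+p_{j+1}$, $j\in\mathbb Z/k$, and $k$ is odd.

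Consider a row $X=(X_1,X_2)$ of functions of $\zeta$ with the jump
$$X_+=X_-\begin{pmatrix}0&\rho\\-1/\rho&0\end{pmatrix}.\tag{6}$$
Its *amplitude* of index $n$ is the function $u$ defined by
$$u(t)=e^{-n\xi(t)}\sigma X_1,\qquad u(-t)=e^{n\xi(t)}\,tX_2/\sigma\qquad(\operatorname{Re}\xi(t)>0).\tag{7}$$
It is continuous on the punctured $t$-disc, because (6) gives $\sigma_\pm X_{1\pm}=t_\mp X_{2\mp}/\sigma_\mp$. If rows $X,Y$ have amplitudes $u,v$, then
$$u(t)v(-t)-u(-t)v(t)=t\,(X_1Y_2-X_2Y_1).\tag{8}$$

By (1), the rows of the matrix $N=(\mathbf\Psi,\ \mathbf\Psi^*/w)$ satisfy (6). Let $\psi=(\psi_n,\psi_{n-1})^{\mathsf T}$ be their amplitudes of index $n$.

**Lemma 1.** *At each vertex $\psi_j=e^{-n\xi}\Phi^jgT_j$, where $g(t)$ is holomorphic, zero-free and independent of $n$, and $g=\sigma S$ on sheet 0. The determinant $d_n=\det N$ is constant in $z$, and $|d_n|\ge c>0$. Finally,*
$$\psi(t)=E(\zeta)\,(1,t)^{\mathsf T},$$
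*where $E$ and $E^{-1}$ are holomorphic and uniformly bounded in the disc.*

*Proof.* Take the branches of $\Phi,S,T_j$ near a fixed lift of the vertex; for $a_0$ take $x=0$. Let $g$ be the amplitude of index $0$ of $(S,S^*/w)$. This gives the formula for $\psi_j$.

The function $g$ is holomorphic and zero-free for $t\neq0$. The density $L$ has only logarithmic singularities, so (5) gives $\log|g|=o(1/|t|)$. Hence $\log|g|$ is a multiple of $\log|t|$ plus a function harmonic at $0$. The multiple is zero, since $g(t)g(-t)=\mathrm{const}\cdot t/w$ has a finite non-zero limit. So $g$ is holomorphic and zero-free at $0$.

Now $\Phi=\Phi(a_l)e^{\xi}$ with $|\Phi(a_l)|=1$, and the parameters of $T_j$ range over a bounded set. So $\psi$, and hence $E$, is holomorphic and uniformly bounded. By (8), $\det N=-2\det E$ near the vertex.

Thus $\det N$ has no jump and no singularities, and it is bounded at infinity by (1). It is the constant
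$$d_n=\lim_{x\to x_\infty}\Phi(x)T_n(x)T_{n-1}(-x)/w.$$
In this limit, the theta functions in both numerators have bounded arguments congruent to $x_\infty-\mathbf z_n$. They are bounded away from zero for $n\in\mathbb N_\varepsilon^{\rm reg}$. The two exponentials are also bounded away from zero, and the remaining factor is a non-zero constant. This bounds $1/d_n$ and $E^{-1}$. ∎

**Solutions.** A *solution for $\rho$* in a disc about $\zeta=0$ is a pair $(Q,R)$ such that $Q$ is holomorphic, $R$ is holomorphic off $\Sigma$ with continuous boundary values on the open rays, and
$$R_+-R_-=\rho Q,\qquad R=o(1/|\zeta|)\ \text{ at }0.$$
By (5), the solutions are exactly the pairs $(Q,Qf-P)$ with $P,Q$ holomorphic. For two solutions $(Q,R)$ and $(q,r)$, the function $Qr-Rq$ has no jump and is $o(1/|\zeta|)$, so it is holomorphic.

Choose three thin disjoint lenses about the arcs $\Delta_i$ to which $\rho$ continues without zeros. Fix a function $\eta$, smooth off the vertices and supported in the lenses, that equals 1 near $\Delta^\circ$ and depends only on $\arg\zeta$ near each vertex. Put $\chi=\pm\eta/\rho$ in the $\pm$ half of each lens and $\chi=0$ elsewhere. For a solution $(Q,R)$, the row
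$$X=(Q-\chi R,\ R)$$
satisfies (6). We call its amplitude $u$ the amplitude of the solution.

By Morera's theorem $u$ is holomorphic near the rays $\operatorname{Re}\xi=0$, so it is smooth for $t\ne0$. Differentiating (7) gives
$$\bar\partial u(t)=\beta(t)u(-t),\qquad|\beta(t)|\le C|t|^{-1}e^{-cn|t|^k}.\tag{9}$$
Here $\beta=\mp e^{-2n\xi}\,\sigma^2(t\rho)^{-1}\,\bar\partial_t\eta$ on sheet 0 and $\beta=0$ on sheet 1. The bound holds because $\sigma^2/(t\rho)$ is bounded, while $\bar\partial_t\eta$ is $O(1/|t|)$ and vanishes in sectors about the rays.

## 3. The model problem

Put $h=n^{-1/k}$ and
$$\rho_h(\zeta)=h^{-2\alpha}\rho(h^2\zeta),\qquad\sigma_h(\zeta)=h^{-\alpha-1/2}\sigma(h^2\zeta).$$
If $u$ is the amplitude of $(Q,R)$, then $u(ht)$ is the amplitude of index 1, formed with $\rho_h,\sigma_h$, of the solution
$$\big(h^{1/2+\alpha}Q(h^2\zeta),\ h^{1/2-\alpha}R(h^2\zeta)\big)$$
for $\rho_h$. Write $\beta_h$ for the corresponding coefficient in (9). As $h\to0$, these data have limits $\rho_0,\sigma_0,\beta_0$, and
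$$\frac{\rho_h}{\rho_0},\ \frac{\sigma_h}{\sigma_0}=1+O(h^2|\zeta|),\qquad\beta_h-\beta_0=O\big(h^2|t|e^{-c|t|^k}\big)\qquad(|t|\le\delta/h).\tag{10}$$
On each ray $\rho_0$ is a non-zero constant times $\zeta^\alpha$.

For fixed $T>1$, let $f_h$ be the Cauchy integral of $\rho_h$ over $\Sigma\cap\{|\zeta|<2T\}$. Every solution for $\rho_h$ has the form $(q,qf_h-p)$, with $p,q$ holomorphic in $|\zeta|<2T$. Moving the rays as in (5) and using (10), we get
$$f_0=O(1),\qquad f_h-f_0=O(h^2)\qquad(1\le|\zeta|\le T).\tag{11}$$

A *model solution* is a solution $(q,r)$ for $\rho_0$ in the whole plane; its amplitude $v$ is taken with index 1. For $m\in\mathbb Z$, let $V_m$ be the space of model solutions with $v=O(|t|^m)$ at infinity. By (7), this means
$$q=O\big(|t|^{m-1/2-\alpha}e^{|\operatorname{Re}\xi|}\big),\qquad r=O\big(|t|^{m-1/2+\alpha}e^{-|\operatorname{Re}\xi|}\big).\tag{12}$$

**Definition.** The weight $\rho$ is *regular* if $V_{-1}=0$ at $a_0$, and *singular* otherwise.

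We note two properties of $V_m$.

First, a non-zero element has $q\not\equiv0$. Otherwise $r$ would be entire, hence by (12) a polynomial tending to zero along the positive axis.

Second, the amplitude has an asymptotic expansion
$$v(t)\sim\sum_{j\le m}v_jt^j,\qquad t\to\infty.\tag{13}$$
Indeed, by (9), $\bar\partial v$ decays faster than any power. So $\frac1\pi\iint_{|s|>1}\frac{\bar\partial v(s)}{t-s}\,dA$ has an expansion in powers of $1/t$. It differs from $v$ by a function holomorphic in $|t|>1$ of polynomial growth.

**Lemma 2.** *At an endpoint $V_{-1}=0$. At the centre $V_{-2}=0$.*

*Proof.* Let $(k,m)$ be $(1,-1)$ or $(3,-2)$, and suppose $(q,r)\in V_m$ is non-zero. Put
$$W=q\,(\zeta r'-\alpha r)-\zeta q'r.$$
Since $\zeta\rho_0'=\alpha\rho_0$, this function has no jump.

The function $r$ continues across each ray as $r\pm\rho_0q$, so Cauchy's estimates apply up to the rays. Near $0$, discs of radius $c|\zeta|$ give $W=o(1/|\zeta|)$. Hence $W$ is entire.

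Near infinity use discs of radius $|\zeta|/|t|^k$, on which $\xi$ varies by $O(1)$. On such a disc meeting a ray, $\operatorname{Re}\xi=O(1)$, so the continuation of $r$ still obeys (12). Thus $\zeta q'$ and $\zeta r'$ obey (12) with $m+k$ in place of $m$. Therefore $W=O(|t|^{2m+k-1})=O(|t|^{-2})$, and $W\equiv0$.

It follows that $r=C_j\zeta^\alpha q$ in the $j$th sector. The jump of $r$ is non-zero, so the constants on the two sides of a ray cannot both vanish. Hence $C_j\ne0$ in more than half of the $k$ sectors. In those sectors $q=O(|t|^{C}e^{-|\operatorname{Re}\xi|})$. Since $|\operatorname{Re}\xi|$ is invariant under $\zeta\mapsto e^{2\pi i/k}\zeta$,
$$\prod_{j=1}^kq(e^{2\pi ij/k}\zeta)=O\big(|t|^{C}e^{-|\operatorname{Re}\xi|}\big)$$
in every direction. The product is therefore a polynomial tending to zero along the positive axis. So $q\equiv0$, a contradiction. ∎

## 4. Local estimates

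For each $n$ in a sequence tending to infinity, let $(Q,R)$ be a solution for $\rho$ near the closed disc, with amplitude $u$ of index $n$. Write
$$M_m=\max_{h\le|t|\le\delta}|t^{-m}u(t)|,\qquad[u]_j=\frac1{2\pi i}\oint_{|t|=\delta}u(t)\,t^{-j-1}dt.$$

**Lemma 3.** *Fix $m\in\mathbb Z$.*

*(a) There is a function $H$, holomorphic in $|t|<\delta$ and continuous up to the boundary, such that*
$$t^{-m}u(t)=H(t)+O(M_mh/|t|),\qquad h\le|t|\le\delta.$$
*In particular $[u]_j=O(M_mh)$ for each $j<m$.*

*(b) Suppose $u=O(1)$ on $|t|=\delta$ but $M_m$ is unbounded. Then, along a subsequence, suitable constant multiples of $Q(h^2\zeta)$ converge locally uniformly to the first component of a non-zero element of $V_{m-1}$.*

*Proof.* (a) Apply the Cauchy–Pompeiu formula to $t^{-m}u$ on the annulus, and let $H$ be the integral over the outer circle. For $|t|\le2h$ the claim is trivial, because $H=O(M_m)$ there. For $|t|\ge2h$, the inner circle contributes $O(M_mh/|t|)$. By (9), $|\bar\partial(t^{-m}u)|\le CM_mh^2|t|^{-3}$. Splitting the area integral at $|s-t|=|t|/2$ gives
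$$\iint_{|s|>h}\frac{h^2\,dA(s)}{|s|^3|s-t|}\le\frac{4\pi h}{|t|}+\frac{8\pi h^2}{|t|^2},$$
which proves (a).

(b) Pass to a subsequence with $M_m\to\infty$, and put $U(t)=u(ht)/(h^mM_m)$. By (a) and the maximum principle, $|H|\le C+CM_mh$. So
$$|t^{-m}U(t)|\le C/M_m+C/|t|,\qquad1\le|t|\le\delta/h.\tag{14}$$
The left side equals 1 at some point $t_n$. By (14) these points stay bounded, and we may assume that they converge.

Now $U$ is the amplitude of a solution $(q_n,q_nf_h-p_n)$ for $\rho_h$, where $q_n$ is a multiple of $Q(h^2\zeta)$. By (7) and (14), both components are bounded on each circle $|\zeta|=T$. By (11), so is $p_n$. Thus $p_n$ and $q_n$ are bounded in $|\zeta|\le T$.

Montel's theorem, (10), (11) and a diagonal argument over $T$ give a subsequence converging to a model solution. Its amplitude $v$ is the locally uniform limit of $U$ on $|t|\ge1$. By (14), $|v|\le C|t|^{m-1}$. Also $v(\lim t_n)\ne0$. ∎

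The singular case needs one more fact.

**Lemma 4.** *Let $\rho$ be singular. If $M_{-1}=O(1)$ at $a_0$, then $[u]_0=O(h)$.*

*Proof.* By Lemma 2 and (13), some model solution has amplitude $v=1/t+O(t^{-2})$. Put $U(t)=hu(ht)$, so that $U=O(1/|t|)$ on $1\le|t|\le\delta/h$. Consider
$$I(s)=\oint_{|t|=s}U(t)v(-t)\,dt=\frac12\oint_{|t|=s}\big(U(t)v(-t)-U(-t)v(t)\big)\,dt.$$

The function $U$ is the amplitude of a solution $(q,qf_h-p)$ for $\rho_h$. Replace it by the amplitude of the solution $(q,qf_0-p)$ for $\rho_0$. By (10) and (11), this changes $U$ by $O(h^2)$ on $|t|=1$. By (8), it makes the last integrand holomorphic in $|t|\le1$. Hence $I(1)=O(h^2)$.

By (9),
$$\bar\partial\big(U(t)v(-t)\big)=\beta_h(t)U(-t)v(-t)-\beta_0(-t)U(t)v(t).$$
Apply Stokes' theorem and substitute $-t$ for $t$ in the second term. By (10),
$$I(\delta/h)-I(1)=2i\iint_{1<|t|<\delta/h}(\beta_h-\beta_0)(t)\,U(-t)v(-t)\,dA=O(h^2).$$

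On $|t|=\delta/h$ we have $U=O(h)$ and $v(-t)=-1/t+O(h^2)$. So $I(\delta/h)=-2\pi ih\,[u]_0+O(h^2)$, and the lemma follows. ∎

## 5. Proof of the theorem

For each $n$ in a sequence, let $Q\not\equiv0$ and $P$ be polynomials with
$$\deg Q\le n,\qquad R=Qf-P=O(z^{-n}).\tag{15}$$
Define the row
$$Z=(Q-\chi R,\ R)\,N^{-1}.$$
The jumps (6) cancel, so $Z$ is smooth off the vertices and holomorphic near $\Delta^\circ$. Near infinity,
$$d_nZ=\big(Q\Psi^*_{n-1}/w-R\Psi_{n-1},\ \ R\Psi_n-Q\Psi_n^*/w\big).$$
By (1), $Z$ is holomorphic at infinity, and $Z_2(\infty)=0$ if $R=O(z^{-n-1})$.

Let $\Omega$ be the sphere minus the four open discs $|t|<\delta$. Multiply $(Q,R)$ by a constant so that
$$\max_\Omega|Z|=1.$$

At each vertex the amplitude of $(Q,R)$ is $u=Z\psi$. So $u=O(1)$ on $|t|=\delta$, and
$$Z=\Big(\frac{u(t)+u(-t)}2,\ \frac{u(t)-u(-t)}{2t}\Big)E^{-1}.\tag{16}$$
Since $R=Z\mathbf\Psi^*/w$, we also have, locally uniformly in $\mathbb C$ off the vertices,
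$$K:=(R,0)N^{-1}=\frac{Z\mathbf\Psi^*}{d_nw^2}\,(\Psi_{n-1}^*,-\Psi_n^*)=O\big(|\Phi|^{-2n}|Z|\big).\tag{17}$$

**Lemma 5.** *Suppose $M_m=O(1)$ at $a_0$ for some $m\ge-1$. Then there is a constant row $\lambda$, equal to zero if $m\ge0$, such that*
$$Z(z)=Z(\infty)+\frac\lambda{z-a_0}+O(n^{-1/3})\qquad\text{on }\Omega.$$

*Proof.* At the endpoints $M_0=O(1)$, by Lemmas 2 and 3(b). By (16), $Z=O(1)$ outside the four smaller discs $|t|<\delta/2$. In that region $\bar\partial\chi$ is supported in a compact subset of $\mathbb C\setminus\Delta$, so $\bar\partial Z=-K\bar\partial\chi=O(e^{-cn})$ by (17).

At each vertex, insert Lemma 3(a) into (16), taking $m=0$ at the endpoints. On the circle $|t|=\delta/2$ this gives $Z=Y+O(n^{-1/3})$, where $Y$ is the right side of (16) with $t^mH$ in place of $u$. As a function of $z$, the row $Y$ is holomorphic in the disc if $m\ge0$. It has at most a simple pole at the vertex if $m=-1$.

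Apply the Cauchy–Pompeiu formula to $Z$ outside the smaller discs, at a point $z\in\Omega$. The area term is $O(e^{-cn})$. Each circle contributes the principal part of $Y$, up to $O(n^{-1/3})$. ∎

Now let $(Q,R)$ be the normalized multiple of $(Q_n,R_n)$, so $Z_2(\infty)=0$. Write $h=n^{-1/3}$. We claim that
$$Z=Z_1(\infty)\Big((1,0)+\frac{\Lambda_n}{z-a_0}\Big)+O(h)\qquad\text{on }\Omega.\tag{18}$$

**Regular case.** Since $V_{-1}=0$, Lemma 3(b) gives $M_0=O(1)$ at $a_0$. Lemma 5 gives (18).

**Singular case.** Since $V_{-2}=0$, Lemma 3(b) gives $M_{-1}=O(1)$ at $a_0$. So Lemma 5 applies, and it remains to find $\lambda$. On the circle $|t|=\delta$ about $a_0$,
$$u=\Big(Z(\infty)+\frac\lambda{z-a_0}\Big)\psi+O(h).\tag{19}$$

Write $\mathbf t_j=(t_j^{(n)},t_j^{(n-1)})^{\mathsf T}$. By Lemma 1, $\psi=g\cdot(T_n,e^{-\xi}T_{n-1})^{\mathsf T}$. Here $e^{-\xi}=1+O(y^3)$, and $g=g(0)(1-\frac12h_1y+g_2y^2+\cdots)$ by (2). The even part of $\psi$ is therefore
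$$g(0)\Big(\mathbf t_0+\big(\mathbf t_2-\tfrac12h_1\mathbf t_1+g_2\mathbf t_0\big)(z-a_0)+\cdots\Big).$$

Lemma 3(a) gives $[u]_{-2}=O(h)$, so $\lambda\mathbf t_0=O(h)$ by (19). Lemma 4 gives $[u]_0=O(h)$, which now reads
$$\lambda\big(\mathbf t_2-\tfrac12h_1\mathbf t_1\big)+Z(\infty)\mathbf t_0=O(h).$$
Together these say
$$\mathbf T_n\lambda^{\mathsf T}=\big(-2Z_1(\infty)t_0^{(n)},\ 0\big)^{\mathsf T}+O(h).$$
The entries of $\mathbf T_n$ are bounded and $|\det\mathbf T_n|\ge\varepsilon$. Hence $\lambda=Z_1(\infty)\Lambda_n+O(h)$, which proves (18).

**Conclusion.** Since $\max_\Omega|Z|=1$ and $\Lambda_n$ is bounded, (18) forces $|Z_1(\infty)|\ge c>0$. Near infinity $Q=Z\mathbf\Psi$, so the coefficient of $z^n$ in $Q$ is $Z_1(\infty)/\gamma_n\neq0$. Thus $\deg Q_n=n$ and $(Q_n,R_n)=\gamma_n(Q,R)/Z_1(\infty)$.

Off $\Delta$ we have $(Q,R)=(Z+\chi K)N$. By (17), $\chi K$ is exponentially small on compact subsets of $\overline{\mathbb C}\setminus\Delta$, and it vanishes near infinity. This gives (3) with $A_n=\gamma_n(Z+\chi K)/Z_1(\infty)$.

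On $\Delta^\circ$ we have $(wR)_\pm=Z\mathbf\Psi^*_\pm$ and, by (1),
$$Q=Z\mathbf\Psi_++R_+/\rho=Z(\mathbf\Psi_++\mathbf\Psi_-).$$
This gives (4) with $A_n=\gamma_nZ/Z_1(\infty)$.

Neither row $A_n$ depends on $\delta$, and $\delta$ may be taken arbitrarily small. So the estimates hold locally uniformly, as stated. ∎

## 6. The two classes are those of Barhoumi and Yattselev

It remains to translate definitions. We work at $a_0$, with $\zeta$ rotated so that $\Delta_1,\Delta_2,\Delta_3$ are the rays $\arg\zeta=\pi,-\frac\pi3,\frac\pi3$. All powers are principal. Then $\rho_0=c_i(-\zeta)^\alpha$ on the $i$th ray. The $c_i$ are proportional to the numbers $\varrho_i(a_0)$ of [BY], where $(z-a_0)^\alpha$ is cut between $\Delta_2$ and $\Delta_3$.

**Lemma 6.** *The weight is regular if and only if there are model solutions with amplitudes $1+O(1/t)$ and $t+O(1/t)$.*

*Proof.* If $\rho$ is singular, some model solution has amplitude $1/t+O(t^{-2})$. Pairing it in (8) with an amplitude $1+O(1/t)$ would give an entire function asymptotic to $2/\zeta$, which is impossible.

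Let $\rho$ be regular. By (13), the coefficients of $1$ and $t$ define an injection $V_1\to\mathbb C^2$, so it suffices to show $\dim V_1\ge2$. Suppose not. Then there is a point $\zeta_*$ such that $q(\zeta_*)\ne0$ for every non-zero $(q,r)\in V_1$.

For small $\varepsilon$ the set $\mathbb N_\varepsilon^{\rm reg}$ is infinite, because $\mathbf z_{n+1}-\mathbf z_n=2x_\infty\ne0$ on $\mathfrak S$. For $n$ in this set, choose $Q\not\equiv0$ satisfying (15) and vanishing at $\zeta=h^2\zeta_*$. These are $n$ linear conditions on $n+1$ coefficients. Normalize as in §5.

By the choice of $\zeta_*$, Lemma 3(b) gives $M_2=O(1)$. So $Z=Z(\infty)+O(h)$ on $\Omega$ by Lemma 5, and $[u]_0,[u]_1=O(h)$ by Lemma 3(a). But $([u]_0,[u]_1)=Z(\infty)E(0)+O(h)$. Hence $Z=O(h)$ on $\Omega$, contradicting the normalization. ∎

Now let $|\alpha|<1$ and $\mu=e^{\pi i\alpha}$, and put
$$b_1=-\frac{\mu c_2+c_3/\mu}{c_1},\qquad b_2=-\frac{c_1+c_3}{\mu c_2},\qquad b_3=-\frac{\mu(c_1+c_2)}{c_3}.$$
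The rays $\arg\zeta=0,\frac{2\pi}3,\pi,-\frac{2\pi}3$ cut the plane into sectors I–IV, numbered counterclockwise from the positive axis. Orient the first ray outward and the others inward.

In [BY], $\rho\in W^{\rm reg}$ means that there is a $2\times2$ matrix $F$, holomorphic in these sectors, with the three properties below. Otherwise $\rho\in W^{\rm sing}$.

- Its boundary values are continuous, and $F_+=F_-J$, where on the four rays in order
$$J=\begin{pmatrix}1&b_1\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\b_2&1\end{pmatrix},\quad\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad\begin{pmatrix}1&0\\b_3&1\end{pmatrix}.$$
- At $0$, $F=O(|\zeta|^{-|\alpha|/2}\log(1/|\zeta|))$.
- At infinity, with $t=\zeta^{1/2}$,
$$F=\frac{I+O(1/\zeta)}{\sqrt2\,\zeta^{1/4}}\begin{pmatrix}1&i\\it&t\end{pmatrix}\begin{pmatrix}e^{-\xi}&0\\0&e^{\xi}\end{pmatrix}.\tag{20}$$

In [BY] the condition at $0$ is written as holomorphy of $FF_0^{-1}$, for an explicit $F_0$ of constant non-zero determinant with the same jumps and the above bound. The two forms are equivalent, since the bound makes $FF_0^{-1}=o(1/|\zeta|)$.

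**Proposition 7.** *For $|\alpha_0|<1$, the weight is regular if and only if $\rho\in W^{\rm reg}$.*

*Proof.* Let $(q,r)$ be a model solution. Let $r_1,r_2,r_3$ be the restrictions of $r$ to the sectors of $\mathbb C\setminus\Sigma$ opposite $\Delta_1,\Delta_2,\Delta_3$. Continue each analytically by an angle $\pi/3$ on both sides. Define a row $\phi$ by
$$\zeta^{\alpha/2}\phi=\begin{cases}(c_1r_1,\ -\mu c_2r_2)&\text{in I},\\(-c_3r_3,\ -\mu c_2r_2)&\text{in II},\\(-c_2r_2,\ c_3r_3/\mu)&\text{in III},\\(c_1r_1,\ c_3r_3/\mu)&\text{in IV}.\end{cases}$$

The relations $\phi_+=\phi_-J$ consist of eight scalar equations. The five that contain no $b_i$ say exactly that $\phi$ has this form for some $r_1,r_2,r_3$ holomorphic in the enlarged sectors. The other three, on the rays $\arg\zeta=0,\frac{2\pi}3,-\frac{2\pi}3$, read
$$\mu c_2(r_1-r_2)=\mu^{-1}c_3(r_3-r_1),\qquad c_1(r_1-r_2)=c_3(r_2-r_3),\qquad c_2(r_2-r_3)=c_1(r_3-r_1).$$
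They say that the quotients $(r_+-r_-)/\rho_0$, continued from the three rays of $\Sigma$, join into one function $q$ holomorphic in $\mathbb C\setminus\{0\}$.

If $\phi$ obeys the bound at $0$, then $q$ and $r$ are $o(1/|\zeta|)$, since $|\alpha|<1$. So $(q,r)$ is a model solution. Conversely, a model solution yields that bound by (5). Thus model solutions correspond bijectively to rows with the first two properties.

In the three sectors of $\mathbb C\setminus\Sigma$, in the same order,
$$\sigma_0=\kappa\,\zeta^{(2\alpha+1)/4}\cdot\Big(\frac1{c_1},\ \frac i{\mu c_2},\ -\frac{i\mu}{c_3}\Big),\qquad\kappa^2=-ic_1c_2c_3.$$
Indeed, these constants satisfy $\sigma_{0+}\sigma_{0-}=\rho_0t_+$, which determines them up to a common sign. Substituting in (7) gives
$$\phi=\kappa\,\zeta^{-1/4}\big(v(-t)e^{-\xi},\ iv(t)e^{\xi}\big),\qquad t=\zeta^{1/2},$$
where $v$ is the amplitude computed with $\eta=1$ up to the bisectors of the three sectors. This change of $\eta$ leaves $v$ unchanged on sheet 1, and alters it by $O(e^{-c|t|^3}|v(-t)|)$ on sheet 0. So it affects neither polynomial growth nor (13).

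In view of (13), condition (20) therefore says exactly that the two rows of $F$ have
$$\sqrt2\,\kappa\,v=1+O(1/t)\qquad\text{and}\qquad\sqrt2\,\kappa\,v=-it+O(1/t).$$
Lemma 6 completes the proof. ∎

The theorem and Proposition 7 together contain Theorems 2 and 3 of [BY].

## References

[AY] A. I. Aptekarev, M. L. Yattselev, *Padé approximants for functions with branch points — strong asymptotics of Nuttall–Stahl polynomials*, Acta Math. 215 (2015), 217–280.

[BY] A. B. Barhoumi, M. L. Yattselev, *Non-Hermitian orthogonal polynomials on a trefoil*, Constr. Approx. 59 (2024), no. 2; arXiv:2303.17037. Theorem numbers refer to the arXiv version.

[FK] H. M. Farkas, I. Kra, *Riemann Surfaces*, 2nd ed., Springer, 1992.

[GS] B. Gidas, J. Spruck, *A priori bounds for positive solutions of nonlinear elliptic equations*, Comm. Partial Differential Equations 6 (1981), 883–901.

[MM] K. T.-R. McLaughlin, P. D. Miller, *The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights*, Int. Math. Res. Pap. 2006, Art. 48673.

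[MRS] A. Martínez-Finkelshtein, E. A. Rakhmanov, S. P. Suetin, *Heine, Hilbert, Padé, Riemann, and Stieltjes: John Nuttall's work 25 years later*, Contemp. Math. 578 (2012), 165–193.

[N] J. Nuttall, *Padé polynomial asymptotics from a singular integral equation*, Constr. Approx. 6 (1990), 157–166.

[P] M. Piorkowski, *Riemann–Hilbert theory without local parametrix problems: applications to orthogonal polynomials*, arXiv:1910.00564.

[Y] M. L. Yattselev, *Nuttall's theorem with analytic weights on algebraic S-contours*, J. Approx. Theory 190 (2015); arXiv:1406.0832.
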